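\documentclass[aps,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Nonlocal Potentials and Two-Dimensional Supersolids at Finite Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent \textbf{Abstract:} We study continuum bosons whose Galilean-invariant two-body potential has a nonlocal part that decays as the power $-\alpha$ of the relative coordinates. In $D=1,2$ dimensions and for $\alpha\geq 3D$, no single-particle state is macroscopically occupied at finite temperature, with or without a lattice potential. For $2D<\alpha<3D$, every attractive kernel of that order produces a Bose-Einstein condensate in a superstable gas, in the thermodynamic limit at weak but fixed coupling. For $D=2$ and every $4<\alpha<6$, we construct an isotropic interaction for which gauge and translation invariance are both spontaneously broken. Thus a self-organized two-dimensional supersolid exists at finite temperature, and $\alpha=6$ is the exact threshold for the decay of the nonlocal part.
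\end{abstract}

\maketitle

\section{Introduction}

A supersolid has both a Bose-Einstein condensate (BEC) and a spontaneous periodic modulation of its density. Such states have been realized with cavity-mediated interactions \cite{Leonard}, and they appear in the mean-field theory of soft-core bosons \cite{PR}. In two dimensions and at temperature $T>0$, however, a BEC is excluded for local potentials \cite{Hohenberg,BM}, and crystalline order is excluded for short-range ones \cite{Mermin}.

Alexanian observed that a slowly decaying nonlocal potential can weaken the $1/k^2$ singularity of the Bogoliubov inequality \cite{A71,A11}, and he later argued similarly for crystalline order \cite{A23}. Alexanian and Mkrtchian \cite{AM} concluded that a two-dimensional supersolid at $T>0$ arises from nonlocal interactions of infinite range, and that a lattice potential cannot take their place. These arguments concern necessary conditions. They do not show that any interaction actually produces order, and they do not determine the range required.

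Rigorous existence results are known in other settings. Power-law couplings order low-dimensional lattice spins, by correlation inequalities or reflection positivity \cite{Dyson,KP,FILS}. In the continuum, condensation is proved for the Huang-Yang-Luttinger model \cite{BLP}, and S\"ut\H{o} has studied the coexistence of the two orders in a mean-field ground state \cite{Suto}. In both models the interaction is scaled with the volume. A recent preprint gives a proof of BEC for dilute hard spheres in three dimensions \cite{OAI}. We know of no published proof of a two-dimensional continuum supersolid at $T>0$ with a volume-independent interaction.

In this paper we give such a proof and find the exact range required. Section II defines the model. Section III excludes a BEC for $\alpha\ge3D$, Sec.~IV proves its existence for $2D<\alpha<3D$, and Sec.~V constructs the supersolid.

\section{Hamiltonian and symmetry breaking}

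Let $\Lambda$ be a $D$-dimensional torus of side $L$, and set $\hbar=2m=k_B=1$. The grand-canonical Hamiltonian is
\begin{equation}\label{H}
\hat H=\hat K+\int_\Lambda (V_{ext}-\mu)\,\hat n(r)\,dr+\frac1\rho(\hat U+\hat W).
\end{equation}
Here $\hat K$ is the kinetic energy, $\hat n=\hat\psi^\dag\hat\psi$, and $\hat N=\int\hat n$. The inverse coupling $\rho\geq1$ sets the scale of the density and stays fixed as $L\to\infty$. The local interaction is $\hat U=\sum_{i<i'}U(r_i-r_{i'})$. We make $U$ periodic through its Fourier series and assume that the result is bounded. The nonlocal interaction is
\begin{equation}\label{W}
\hat W=\frac12\int_\Lambda dr\int_{\mathbb R^{2D}}dx\,dy\,W(x,y)\,
\hat\psi^\dag(r+\tfrac x2)\hat\psi^\dag(r-\tfrac x2)\hat\psi(r-\tfrac y2)\hat\psi(r+\tfrac y2),
\end{equation}
with $W$ real, symmetric, and even in each argument. This is the Galilean-invariant form used in Ref.~\cite{AM}. We compare $W$ with the integrable kernel
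\begin{equation}
w_\alpha(x,y)=(1+|x|^2+|y|^2)^{-\alpha/2},\qquad \alpha>2D .
\end{equation}

Let $\hat N_u$ count the particles within distance $1$ of $u$, and let $\hat I=\int_\Lambda\hat N_u^2\,du$. We assume that, for some $M$ and all large $L$,
\begin{equation}\label{hyp}
|W|\le Mw_\alpha,\qquad \hat U\le M\hat I,\qquad \hat U+\hat W\ge \hat I/M-M\hat N,\qquad |V_{ext}|+|\mu|+T\le M .
\end{equation}
The third condition is superstability, which a sufficiently strong soft repulsive core ensures. Unless stated otherwise, the positive constants $c,C$ depend only on $D,\alpha,M$. A tilde denotes a Fourier transform. Note that $\hat N\le C\hat I$ and $\hat N^2\le C|\Lambda|\hat I$.

Let $P(x)\,dx$ be the mean number of ordered pairs with separation $x$. Dividing $\Lambda$ into cells gives $\int_{|x|\le R}P\le CR^D\langle\hat I\rangle$ for $R\ge1$. If a kernel in (\ref{W}) is bounded by $1$ and supported in $|x|,|y|\le R$, the Cauchy-Schwarz inequality bounds the modulus of its expectation by
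\begin{equation}\label{shell}
\Big(\int_{|x|\le R}\sqrt{P}\,dx\Big)^2\le CR^{2D}\langle\hat I\rangle .
\end{equation}
Summing over $R=2^j$ gives $\pm\hat W\le C\hat I$, and so also $\pm\hat U\le C\hat I$.

The free energy of a state $\Gamma$ is $\F(\Gamma)=\mathrm{Tr}\,\hat H\Gamma-TS(\Gamma)$. As in Ref.~\cite{AM}, a condensate is detected by Bogoliubov's quasi-average \cite{Bog}. We add $-\int(\bar h\hat\psi+h\hat\psi^\dag)$ to $\hat H$, call the resulting equilibrium free energy $F(h)$, and let $h\to0$ after $L\to\infty$.

The variational principle for the ideal gas gives, for $b_1,b_2>0$,
\begin{equation}\label{ent}
S(\Gamma)\le\langle b_1\hat K+b_2\hat N\rangle-\sum_k\ln\big(1-e^{-b_1k^2-b_2}\big).
\end{equation}
Hence $\F(\Gamma)\ge\langle\hat K/2+\hat I/(M\rho)-C\hat N\rangle-C|\Lambda|$, and this remains true when a source $|h|\le1$ is included. The vacuum has zero free energy, so the Gibbs states satisfy
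\begin{equation}\label{apriori}
\langle\hat K+\hat N+\hat I/\rho\rangle\le C\rho|\Lambda| .
\end{equation}

\section{Absence of condensation}

\noindent\textbf{Result A.} \emph{Assume (\ref{hyp}) with $D=1$ or $2$, $\alpha\ge3D$, and $T>0$. Let $\|\gamma\|$ be the largest eigenvalue of the one-body density matrix of the Gibbs state with any source $|h(r)|\le h_0$, zero included. Then}
\begin{equation}
\lim_{h_0\to0}\,\limsup_{L\to\infty}\,\|\gamma\|/|\Lambda|=0 .
\end{equation}

Since $\int|\langle\hat\psi\rangle|^2\le\|\gamma\|$, all quasi-averages vanish as well. We use the relative entropy method of Fr\"ohlich and Pfister \cite{FP}. In this section constants may also depend on $\rho$ and $T$.

Let $\theta(r)$ equal $\pi$ for $|r|\le1$, $\pi(1-\ln|r|/\ln\ell)$ for $1\le|r|\le\ell$, and zero beyond. Then
\begin{equation}\label{cap}
\int(k^2+|k|^D)\,|\tilde\theta(k)|^2dk\le C/\ln\ell .
\end{equation}
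The $k^2$ term is computed directly. For $D=1$ the $|k|$ term is bounded by the Dirichlet integral of the radial extension of $\theta$ to the plane.

Let $\Gamma^\pm$ be obtained from the Gibbs state $\Gamma$ by the unitaries $\exp[\pm i\int\theta(r-u)\hat n(r)dr]$. Let $s(u)$ be the sum of their relative entropies with respect to $\Gamma$. Then $Ts(u)$ is the sum of the two energy increments, to which $\hat U$ and $V_{ext}$ do not contribute. The kinetic energy contributes $2\int|\nabla\theta(r-u)|^2\langle\hat n(r)\rangle dr$. The kernel $W$ contributes with the factor $2\cos[\Theta(x)-\Theta(y)]-2$, where
\[
\Theta(x)=\theta(r-u+\tfrac x2)+\theta(r-u-\tfrac x2)-2\theta(r-u).
\]
A second difference appears because (\ref{W}) conserves the center of mass. For $|x|\le R$,
\[
\int_\Lambda\Theta(x)^2du\le \frac{C}{|\Lambda|}\sum_k|\tilde\theta(k)|^2\min(1,k^4R^4).
\]
Apply (\ref{shell}) to each dyadic shell, and note that $\sum_{R=2^j}R^{2D-\alpha}\min(1,k^4R^4)\le C|k|^D$. Including the source and using (\ref{apriori}) and (\ref{cap}), we find for large $L$
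\begin{equation}\label{sbar}
\bar s\equiv|\Lambda|^{-1}\int s(u)\,du\le C\big(1/\ln\ell+h_0\ell^D\big).
\end{equation}

Let $b(u,u')$ be the norm of the block of $\gamma$ between the unit balls at $u$ and $u'$, and put $d(u)=\langle(\hat N_u+1)^2\rangle$. Always $b\le[d(u)d(u')]^{1/4}$. Suppose that $|u-u'|>\ell+1$, and let $f,f'$ be normalized and supported in the two balls. The unitary reverses the sign of $\hat O=\hat a^\dag(f)\hat a(f')$, so
\[
2|\langle\hat O\rangle|=|\mathrm{Tr}(\Gamma-\Gamma^+)\hat O|\le\|\sqrt\Gamma-\sqrt{\Gamma^+}\|_2\big(\langle\hat O^\dag\hat O\rangle^{1/2}+\langle\hat O\hat O^\dag\rangle^{1/2}\big).
\]
The squared Hilbert-Schmidt distance here is at most the relative entropy. Thus $b\le s(u)^{1/2}[d(u)d(u')]^{1/4}$ for these distant pairs. Multiplying the two bounds on $b$ for distant pairs, and using the first for the others, gives
\[
\|\gamma\|^2\le C\iint b^2\,du\,du'\le C|\Lambda|^2\,\bar s^{1/2}+C\ell^D|\Lambda| .
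\]
Result A follows from (\ref{sbar}) on letting $L\to\infty$, $h_0\to0$, and $\ell\to\infty$, in this order.

\section{Bose-Einstein condensation}

\noindent\textbf{Result B.} \emph{Assume (\ref{hyp}) with any $D\ge1$ and $2D<\alpha<3D$. Let $W\le-w_\alpha/M$ and $\mu\ge V_{ext}+1/M$. There are $\rho_0,c>0$, depending only on $D,\alpha,M$, such that for $\rho\ge\rho_0$ and every constant source $0<h\le1$,}
\begin{equation}\label{BEC}
\liminf_{L\to\infty}\frac1{|\Lambda|}\,\mathrm{Re}\int\langle\hat\psi(r)\rangle\,dr\ge c\sqrt\rho .
\end{equation}
\emph{With no source, the momentum occupations satisfy $\langle(\max_k\hat n_k)^2\rangle\ge c\rho^2|\Lambda|^2$ for large $L$.}

The idea is to remove a fraction $t$ of the gas and measure its field, which gives the remaining gas a nonzero amplitude. We show that the mean modulus of this amplitude stays bounded below as $t\to0$. The procedure is a quantum version of stochastic localization \cite{Eldan,EM}, combined with the diamagnetic inequality for bosons \cite{Simon}. Put $\nu=\alpha-2D$, so that $0<\nu<D$.

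\emph{Phase alignment.} Let $\chi\ge0$ be smooth and supported in the unit ball, with $\int\chi^2=1$. For $1\le R\le L/4$ and $z=(u,p)\in\Lambda\times\mathbb R^D$, define
\[
g_z(r)=R^{-D/2}\chi\Big(\frac{r-u}R\Big)e^{ip\cdot(r-u)},\qquad \hat n_z=\hat a^\dag(g_z)\hat a(g_z),\qquad dz=\frac{du\,dp}{(2\pi)^D}.
\]
Then $\int\hat n_zdz=\hat N$ and $\int p^2\hat n_zdz\le\hat K+C\hat N$. Set
\begin{equation}
\hat\A=R^{-D}\int\hat n_z^2\,dz,\qquad \A(\phi)=R^{-D}\int|(g_z,\phi)|^4dz .
\end{equation}
The functional $\A$ is convex, and $\langle\hat\A\rangle\ge\A(\langle\hat\psi\rangle)$ in every state. Integration over $p$ shows that $\hat\A-R^{-D}\hat N$ has the form (\ref{W}). Its kernel lies between $0$ and $CR^{-2D}$ and is supported in $|x|,|y|\le2R$. The same kernel represents $\A$. Consequently, for $v,v'\ge0$,
\begin{equation}\label{props}
\A(\phi)\le\A(|\phi|),\qquad \A(v+v')\ge\A(v)+\A(v'),\qquad \A(v)\ge c|\Lambda|\Big(\frac1{|\Lambda|}\int v\Big)^4 .
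\end{equation}
For the last bound, keep only $|p|\le1/R$ and use Jensen's inequality in $u$.

Take $\epsilon=cR^{-\nu}/\rho$ with $c$ small. Then $\hat H'=\hat H+\epsilon\hat\A$ still has a nonpositive nonlocal kernel. The free energies $F$ and $F'$ of $\hat H$ and $\hat H'$ obey
\begin{equation}\label{dia}
F(|h|)\le F(h),\qquad F'(|h|)\le F'(h),\qquad h\in L^2(\Lambda).
\end{equation}
To see this, restrict to at most $n$ particles, where all terms except $\hat K$ are bounded, and subtract a constant to make the local potential energy negative. Expand the partition function in a Dyson series around $\hat K$. In position space every factor other than $h$ and $\bar h$ is nonnegative, so each term is dominated by the same term with $|h|$. Now let $n\to\infty$.

Let $\Gamma'$ be any state of finite energy, with amplitude $\langle\hat\psi\rangle_{\Gamma'}=ve^{i\vartheta}$, $v\ge0$. The function $\zeta=R^{-D}\int g_z|(g_z,v)|^2(g_z,v)\,dz$ is nonnegative, because the kernel of $\A$ is, and $(\zeta,v)=\A(v)$. Convexity gives $\hat\A\ge2\int\zeta(\hat\psi+\hat\psi^\dag)-3\A(v)$. Together with (\ref{dia}), this yields
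\[
F(0)\le F'(2\epsilon\zeta)+3\epsilon\A(v)\le F'(2\epsilon\zeta e^{i\vartheta})+3\epsilon\A(v).
\]
Using $\Gamma'$ as a trial state on the right, we obtain
\begin{equation}\label{align}
\A\big(|\langle\hat\psi\rangle_{\Gamma'}|\big)\le\langle\hat\A\rangle_{\Gamma'}+\frac{\F(\Gamma')-F(0)}{\epsilon}.
\end{equation}

\emph{Cost of a weak measurement.} Let $0<t\le1/2$. Send a state $\Gamma$ through the beam splitter that second-quantizes the isometry $f\mapsto(\sqrt{1-t}\,f,\sqrt t\,f)$. The $n$-body density matrices of the retained state $\Gamma_1$ and the removed state $\Gamma_2$ are those of $\Gamma$ times $(1-t)^n$ and $t^n$. Make any measurement on the removed part. Let $Y$ be the outcome and $\Gamma_Y$ the conditional retained state, so that $\E\Gamma_Y=\Gamma_1$.

A local measurement cannot increase the mutual information \cite{Lindblad}, that is,
\[
S(\Gamma_1)-\E S(\Gamma_Y)\le S(\Gamma_1)+S(\Gamma_2)-S(\Gamma).
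\]
Bound $S(\Gamma_2)$ by (\ref{ent}) with $b_1=1$ and $b_2=\ln(1/t)$. If $\Gamma$ satisfies (\ref{apriori}), the energies of $\Gamma$ and $\Gamma_1$ differ by at most $Ct\rho|\Lambda|$. Therefore
\begin{equation}\label{cost}
\E\,\F(\Gamma_Y)\le\F(\Gamma)+C\rho|\Lambda|\,t\ln(1/t).
\end{equation}

\emph{Heterodyne detection.} Now let $\Gamma$ be the Gibbs state at $h=0$, and measure every removed mode in the coherent-state basis. Let $\Phi$ be a random field with the Husimi distribution of $\Gamma$, and let $\xi$ be an independent complex white noise of unit variance per mode. The joint Husimi distribution of the two outputs is that of
\[
X=\sqrt{1-t}\,\Phi-\sqrt t\,\xi,\qquad Y=\sqrt t\,\Phi+\sqrt{1-t}\,\xi .
\]
The amplitude of a state is the mean of its Husimi distribution. Hence
\begin{equation}\label{phit}
\phi_t\equiv\frac{\langle\hat\psi\rangle_{\Gamma_Y}}{\sqrt{1-t}}
=\E\Big[\Phi-\sqrt{\tfrac t{1-t}}\,\xi\,\Big|\,Y\Big]
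=\frac1{\sqrt t}\,\E\Big[Y-\frac{\xi}{\sqrt{1-t}}\,\Big|\,Y\Big].
\end{equation}

With a further independent noise $\xi'$, put $Y'=(Y+\xi')/\sqrt2$. Then $Y'=\sqrt{t/2}\,\Phi+\sqrt{1-t/2}\,\xi''$, where $\xi''$ is again a unit white noise independent of $\Phi$. So $Y'$ represents the outcome at strength $t/2$. Since $\E[\xi|\Phi,\xi'']=\sqrt{(1-t)/(2-t)}\,\xi''$, Eq.~(\ref{phit}) gives
\begin{equation}\label{mart}
\E[\phi_t|Y']=\phi_{t/2}.
\end{equation}

Next we estimate how well one normalized mode $f$ is resolved. Write $y=(f,Y)$, $s=|y|^2$, $\phi=(f,\phi_t)$, and $\hat n_f=\hat a^\dag(f)\hat a(f)$. Gaussian integration by parts in (\ref{phit}) gives, for Lipschitz $G$,
\begin{equation}\label{ibp}
\sqrt t\,\E[\phi\,\bar y\,G(s)]=\E[(s-1)G(s)-sG'(s)].
\end{equation}
Choose $G=(s-\tau)_+$ with $\tau>0$. Young's inequality and $(|y|G)^{4/3}\le sG$ give $t^2|\phi|^4\ge4\sqrt t\,\mathrm{Re}(\phi\bar y)G-3sG$. Thus
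\begin{equation}\label{young}
t^2\,\E|\phi|^4\ge\E\big[(s^2-(\tau+8)s)\,1_{s>\tau}\big].
\end{equation}
The law of $s$ is a mixture of the densities $s^ne^{-s}/n!$, where $n$ is the number of removed particles in the mode. We have $\E n=t\langle\hat n_f\rangle$ and $\E n^2\ge t^2\langle\hat n_f^2\rangle$. For $n=0$ the right side of (\ref{young}) is at least $-8(\tau+1)e^{-\tau}$. For $n\ge1$, dropping the indicator lowers it to $(n+1)(n+2)-(\tau+8)(n+1)\ge n^2-2(\tau+8)n$. It follows that
\[
\E|\phi|^4\ge\langle\hat n_f^2\rangle-\frac{2(\tau+8)}t\langle\hat n_f\rangle-\frac{8(\tau+1)e^{-\tau}}{t^2}.
\]
Take $f=g_z$ and $\tau=\ln(1/t)+p^2$, and integrate over $z$. By (\ref{apriori}) and (\ref{props}),
\begin{equation}\label{lower}
\E\A(|\phi_t|)\ge\langle\hat\A\rangle-C\rho^2|\Lambda|\,\delta,\qquad
\delta\equiv\Big(\frac1{\rho tR^D}+tR^\nu\Big)\ln\frac1t .
\end{equation}
For the opposite bound, apply (\ref{align}) to $\Gamma_Y$ and average. Equation (\ref{cost}) and $\langle\hat\A\rangle_{\Gamma_1}\le(1-t)^2\langle\hat\A\rangle+R^{-D}\langle\hat N\rangle$ give
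\begin{equation}\label{upper}
\E\A(|\phi_t|)\le\langle\hat\A\rangle+C\rho^2|\Lambda|\,\delta .
\end{equation}

\emph{Iteration.} Define $m(t)=\E\int|\phi_t|\,dr/(\sqrt\rho\,|\Lambda|)$. By (\ref{mart}), $v=\E[\,|\phi_t|\,|Y']$ satisfies $v\ge|\phi_{t/2}|$. Convexity and (\ref{props}) imply
\[
\E\A(|\phi_t|)\ge\E\A(v)\ge\E\A(|\phi_{t/2}|)+c\rho^2|\Lambda|\,[m(t)-m(t/2)]^4 .
\]
Using (\ref{upper}) at $t$ and (\ref{lower}) at $t/2$, we obtain
\begin{equation}\label{step}
0\le m(t)-m(t/2)\le C\delta^{1/4}.
\end{equation}
The scale $R$ may be chosen afresh at each step. Take $t_j=2^{-j}\rho^{-1/2}$ and $R_j=2^{2j/(D+\nu)}$. Then
\[
\delta_j\le C(j+\ln\rho)\,\rho^{-1/2}\,2^{-j(D-\nu)/(D+\nu)} .
\]
The losses in (\ref{step}) are summable because $\nu<D$. As long as $R_j\le L/4$,
\begin{equation}\label{sum}
m(t_j)\ge m(t_0)-C\rho^{-1/8}(\ln\rho)^{1/4}.
\end{equation}

It remains to bound $m(t_0)$. A uniform coherent trial state, of density a small multiple of $\rho$, gives $F(0)\le-c\rho|\Lambda|$ for large $\rho$. Since $F(0)\ge-C\langle\hat N\rangle-C|\Lambda|$, we get $\langle\hat N\rangle\ge c\rho|\Lambda|$. By (\ref{apriori}), there is a constant $r_0\le1$ such that $\sum_{|k|\le1/r_0}\langle\hat n_k\rangle\ge c\rho|\Lambda|$. Take $f(r)=r_0^{-D/2}\chi((r-u)/r_0)$, and let all averages include one over $u$. Then $\langle\hat n_f\rangle\ge c\rho$ and $\langle\hat n_f^2\rangle\le C\rho^2$. At $t=t_0$ this gives $\E|\phi|^4\le C\rho^2$ and $\E|y|^4\le Ct^2\rho^2$. Equation (\ref{ibp}) with $G=1$ and H\"older's inequality yield
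\[
c\sqrt t\,\rho\le\E|\phi y|\le(\E|\phi|)^{2/3}(\E|\phi|^4)^{1/12}(\E|y|^4)^{1/4}.
\]
Hence $\E|\phi|\ge c\sqrt\rho$ and $m(t_0)\ge c$. For large $\rho$, Eq.~(\ref{sum}) now gives $m(t_j)\ge c$ whenever $R_j\le L/4$.

\emph{The condensate.} Use $\Gamma_Y$ as a trial state for the source that has modulus $h$ and the phase of $\phi_t$. By (\ref{dia}) and (\ref{cost}),
\[
F(h)\le F(0)+C\rho|\Lambda|\,t_j\ln(1/t_j)-ch\sqrt\rho\,|\Lambda| .
\]
The Gibbs state with source $h$ satisfies $2h\,\mathrm{Re}\int\langle\hat\psi\rangle\ge F(0)-F(h)$. Letting $L\to\infty$ and then $j\to\infty$ proves (\ref{BEC}).

For the statement at $h=0$, take the largest $R_j\le L/4$. Equations (\ref{upper}) and (\ref{props}) give $\int\langle\hat n_z^2\rangle dz\ge c\rho^2|\Lambda|^2$. Write $\hat a(g_z)=\sum_kc_k(z)\hat a_k$. Since $R_j$ is comparable to $L$, both $\sum_k|c_k|$ and $\int|c_k|dz$ are bounded. The triangle and H\"older inequalities give
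\[
\langle\hat n_z^2-\hat n_z\rangle\le\Big(\sum_k|c_k|\langle\hat n_k^2\rangle^{1/4}\Big)^4\le C\sum_k|c_k|\langle\hat n_k^2\rangle .
\]
So $\langle\hat N\max_k\hat n_k\rangle\ge\sum_k\langle\hat n_k^2\rangle\ge c\rho^2|\Lambda|^2$. The Cauchy-Schwarz inequality and $\langle\hat N^2\rangle\le C\rho^2|\Lambda|^2$ complete the proof.

\section{Self-organized supersolid}

\noindent\textbf{Result C.} \emph{Let $D=2$, $4<\alpha<6$, and $T>0$. There are $g,\mu,c,\rho_0>0$ with the following property. For each $\rho\ge\rho_0$ there are a smooth radial potential $U$, independent of $L$ and vanishing at infinity, and a vector $q\ne0$, such that $U$ and $W=-gw_\alpha$ satisfy (\ref{hyp}). With $V_{ext}=-\lambda\cos(q\cdot r)$ and a constant source $h$,}
\begin{equation}\label{SS}
\liminf_{h\downarrow0}\liminf_{L\to\infty}\frac{\mathrm{Re}\int\langle\hat\psi\rangle}{|\Lambda|}\ge c\sqrt\rho,\qquad
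\liminf_{h\downarrow0}\liminf_{L\to\infty}\frac{\int\cos(q\cdot r)\langle\hat n\rangle}{|\Lambda|}\ge c\rho
\end{equation}
\emph{for every $0<\lambda\le1$. Both orders therefore survive as $\lambda\to0$.}

This interaction has all seven invariances required in Ref.~\cite{AM}. The second bound is Mermin's criterion of a nonzero Fourier component of the density \cite{Mermin}. On tori commensurate with $q$, the amplitude $\langle\hat\psi(r)\rangle$ is periodic by symmetry, and so has the Bloch form.

We choose the tail of $U$ by a convexity argument modeled on that of Israel \cite{Israel}. A radial potential can only confine the spectrum of the density to circles, so we must also show that this produces Bragg peaks.

\emph{The potential.} Let $J$ be the indicator function of the unit disk. Its transform $\tilde J(p)=2\pi J_1(|p|)/|p|$ is negative between the zeros $3.83\ldots$ and $7.01\ldots$ of the Bessel function $J_1$. Their ratio exceeds $\sqrt2$, so by continuity there is a $Q$ with
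\[
\tilde J(Q)=\tilde J(\sqrt2Q)=-b,\qquad 0<b<2\pi/3.8,\qquad \tilde J(0)=\pi .
\]
Let $\Sigma$ be the union of the circles $|p|=Q$ and $|p|=\sqrt2Q$. Fix a smooth radial probability density $\kappa$, with $\kappa(0)>0$ and support in $|r|<1/4$, so narrow that
\begin{equation}\label{var}
\tilde\kappa(Q)^2+\tfrac14\tilde\kappa(\sqrt2Q)^2\ge\tfrac65 .
\end{equation}
For $j\ge1$, let $0\le\omega_j(p)\le1$ be smooth and radial, equal to $0$ within distance $1/(2j)$ of $\Sigma\cup\{0\}$ and to $1$ beyond distance $1/j$. For $\varepsilon_j\ge0$ with $\|\varepsilon\|=\sum_j\varepsilon_j<\infty$, set
\begin{equation}\label{U}
\tilde U=\tilde\kappa^2\Big(\tilde J+\sum_j\varepsilon_j\omega_j\Big).
\end{equation}
In terms of the smoothed density $\sigma(r)=(\rho\mu)^{-1}\sum_i\kappa(r-r_i)$,
\begin{equation}\label{Usig}
\hat U=\frac{(\rho\mu)^2}2\int\Big[\sigma\,J*\sigma+\sum_j\varepsilon_j\,\sigma\,\omega_j(-i\nabla)\sigma\Big]dr-\frac{U(0)}2\hat N .
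\end{equation}
Here $|U(0)|\le C(1+\|\varepsilon\|)$, $J*\sigma\ge c\sigma$ pointwise, and $(\rho\mu)^2\int\sigma^2$ is comparable to $\hat I$. For small $g$, therefore, (\ref{hyp}) holds with an $M$ that depends on $g,\mu,T$ and a bound on $\|\varepsilon\|$, but not on $\rho$.

\emph{Response to a weak lattice.} For a translation-invariant state $\Gamma$ obeying (\ref{apriori}), define the Bragg amplitude in a square of side $a$,
\[
\beta_a=a^{-2}\Big\langle\max_{q\in\Sigma}\Big|\sum_{r_i\in[0,a]^2}e^{iq\cdot r_i}\Big|\Big\rangle .
\]
Let $f_{\lambda,q}$ be the upper limit of the equilibrium free energy per unit area for $h=0$ and $V_{ext}=-\lambda\cos(q\cdot r)$, with $q$ along the first axis. Let $\F$ refer to $V_{ext}=0$. We claim that, for $0\le\lambda\le1$ and all large $L$,
\begin{equation}\label{paste}
\min_{|q|=Q,\sqrt2Q}f_{\lambda,q}\le\frac{\F(\Gamma)}{|\Lambda|}-\lambda\beta_a+o(1),
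\end{equation}
where $o(1)\to0$ as $a\to\infty$, uniformly in $\Gamma$ and $L$. In proving this, constants may depend on all parameters of the Hamiltonian.

Truncating the series (\ref{U}), and then the tails of $U$ and $W$, changes $\hat H$ by at most an arbitrarily small multiple of $\hat I$. By (\ref{apriori}), we may thus assume a finite range. We may also adjust $a$ by less than $1$ so that it divides $L$.

Choose a partition of unity $\sum_n\chi_a(r-an)^2=1$, with $0\le\chi_a\le1$ and $|\nabla\chi_a|\le C$. Let $\chi_a$ be supported in $[-1,a+1]^2$ and equal to $1$ on $[1,a-1]^2$. Second-quantize the isometry $f\mapsto(\chi_a(\cdot-an)f)_n$, as in geometric localization \cite{Lewin}. The marginals of the image of $\Gamma$ are translates of one state $\Gamma_a$, whose density matrices are those of $\Gamma$ multiplied by $\chi_a$ in every argument. Subadditivity gives $S(\Gamma_a)\ge a^2S(\Gamma)/|\Lambda|$. The kinetic energy gains the term $\int|\nabla\chi_a|^2\langle\hat n\rangle=O(a)$, and the interactions change only in a boundary layer of bounded width. By translation invariance, $\F(\Gamma_a)\le a^2\F(\Gamma)/|\Lambda|+O(a)$. The configuration in $\Gamma_a$ is obtained by keeping each particle with probability $\chi_a^2$, which changes the mean Bragg sum by $O(a)$.

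Regard $\Gamma_a$ as a state on a torus of side $2a$. Remove the fraction $t=a^{-1/2}$ and measure the positions of the removed particles. Consider the $O(a^4)$ functions $v=\cos(q\cdot r+\vartheta)$ with $(q,\vartheta)$ in an $a^{-2}$-net of $\Sigma\times[0,2\pi]$. Let $v_Y$ maximize the sum over the removed particles. Given a configuration of $n$ particles, each is removed independently, so Hoeffding's inequality gives
\[
\E\max_v\Big|\sum_{\rm removed}v-t\sum_{\rm all}v\Big|\le C\sqrt{n\ln a}.
\]
Hence $\E\langle\int v_Y\hat n\rangle_{\Gamma_Y}\ge a^2\beta_a-o(a^2)$. By (\ref{cost}), some outcome satisfies
\[
\F(\Gamma_Y)-\lambda\Big\langle\int v_Y\hat n\Big\rangle_{\Gamma_Y}\le a^2\big[\F(\Gamma)/|\Lambda|-\lambda\beta_a+o(1)\big].
\]
Rotate this state so that its $q$ lies along the first axis. Fill a large torus with independent copies separated by corridors of width $\sqrt a$, and shift each by at most one period so that $\vartheta=0$. The copies do not interact and their entropies add. This trial state proves (\ref{paste}). Taking $\lambda=0$ and Gibbs states for $\Gamma$ also shows that
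\[
f(\varepsilon)=\lim_{L\to\infty}F(0)/(\rho\mu^2|\Lambda|)
\]
exists when $V_{ext}=0$.

\emph{Choice of the tail.} From here on $c,C$ depend only on $\alpha,Q,\kappa$. By (\ref{apriori}), $f$ is continuous on the cone of nonnegative summable sequences. Also $f\le0$, and $f(0)$ is bounded below independently of $\rho$. Ekeland's principle \cite{Ekeland} applies to any continuous function bounded above on a complete metric space. For each $\eta>0$ it provides an $\varepsilon$ such that
\begin{equation}\label{ek}
f(\varepsilon)\ge f(0)+\eta\|\varepsilon\|,\qquad f(\varepsilon')\le f(\varepsilon)+\eta\|\varepsilon'-\varepsilon\|\quad\text{for all }\varepsilon' .
\end{equation}
This $\varepsilon$ defines $U$, with a small constant $\eta$ fixed below. The first inequality bounds $\|\varepsilon\|$ independently of $\rho$.

Let $\Gamma$ be the Gibbs state, with $V_{ext}=h=0$, after one coefficient $\varepsilon_j$ has been increased by $\tau\in(0,1]$. In this state $\sigma$ is a stationary random field, whose average we denote by $\E$. Write $\sigma=\sigma_0+\sigma_1+\sigma_2$, where $\sigma_0$ contains the wave vectors within $1/j$ of the origin and $\sigma_1$ those within $1/j$ of $\Sigma$. Use $\Gamma$ as a trial state for the unmodified $\varepsilon$. By (\ref{ek}), the added interaction has mean at most $[\eta\tau+o(1)]\rho\mu^2|\Lambda|$ as $L\to\infty$. By (\ref{Usig}), that mean is at least $\tau[\frac12\E\sigma_2^2-C\,\E\sigma/(\rho\mu)]\rho\mu^2|\Lambda|$. For large $\rho$ and $L$, therefore,
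\begin{equation}\label{off}
\E\sigma_2^2\le3\eta,\qquad \F(\Gamma)/(\rho\mu^2|\Lambda|)\le f(\varepsilon)+3\eta\tau ,
\end{equation}
where $\F$ is evaluated with the unmodified $\varepsilon$.

Put $s_0=(\pi-6b/5)^{-1}$ and $r=(x_1,x_2)$. Consider the coherent state with nonnegative amplitude and density $\rho\mu s_0(1+\cos Qx_1)(1+\cos Qx_2)$, with $Q$ rounded to fit the torus. Its tail energy per unit area vanishes as $L\to\infty$, and its nonlocal energy is negative. By (\ref{var}), $f(\varepsilon')\le-s_0/2+C/\mu$ for every $\varepsilon'$.

Now put $e=-\sigma+\frac12\sigma\,J*\sigma$, so that $e\ge c\sigma^2-C$ pointwise. By (\ref{ent}) and (\ref{Usig}), the equilibrium free energy of $\Gamma$, divided by $\rho\mu^2|\Lambda|$, is at least
\[
\E e-Cg\,\E\sigma^2-(1/\mu+C_*/\rho)(1+\E\sigma),
\]
with $C_*$ independent of $\rho,j,\tau,L$. Take $g$ small, $\mu$ large, and then $\rho$ large. Since $s_0>(\pi-b)^{-1}$, comparison with the trial state gives, for large $L$,
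\begin{equation}\label{gap}
\E\sigma^2\le C,\qquad \E e\le-\frac1{2(\pi-b)}-c .
\end{equation}

\emph{Bragg peaks.} We show that (\ref{off}) and (\ref{gap}) force $\beta_a\ge c\rho\mu$. Such a low energy requires the variance of the density to exceed its squared mean. A nonnegative density then has a positive third moment, and on $\Sigma$ only sharp peaks can supply it. The role of the cubic term is familiar from the Landau theory of freezing \cite{AMcT}, and the intersection estimate for circles is of the type used by Zygmund \cite{Zygmund}.

Fix a Schwartz function $\varpi_1\ge0$ with $\int\varpi_1^3=1$ and spectrum in the unit disk. Let $\varpi(r)=\varpi_1(r/\ell)$, with $\ell$ large and $j\ge\ell^2$. Regard periodic functions as functions on the plane, and define
\[
[G]=\ell^{-2}\int\varpi^3G,\qquad \|G\|_*^2=\ell^{-2}\int(1+|r|/\ell)^{-5}G^2 .
\]
Then $[1]=1$, $[\sigma_1]=0$, and $|[GG']|\le C\|G\|_*\|G'\|_*$. With $s=\sigma_0(0)$, define the remainders $d_1,d_2$ by
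\begin{equation}\label{dec}
\sigma=s+\sigma_1+d_1,\qquad J*\sigma=\pi s-b\sigma_1+d_2 .
\end{equation}
Put $Z=|s|+\|\sigma_1\|_*$ and $d=\|d_1\|_*+\|d_2\|_*$. Stationarity, the smoothness of $\tilde J$, and $\E|\sigma_0(r)-s|^2\le C|r|^2/j^2$ give
\begin{equation}\label{Zd}
\E Z^2\le C,\qquad \E d^2\le C(\eta+\ell^{-2}).
\end{equation}

The function $u=\varpi\sigma_1$ has its spectrum in the set $\Sigma'$ of points within $2/\ell$ of $\Sigma$. Let $\Omega$ be the annulus $Q/2\le|p|\le3Q/2$. For $p\in\Omega$, the circles of $\Sigma$ and $p-\Sigma$ meet at angles bounded away from zero. So $\Sigma'\cap(p-\Sigma')$ has area at most $C\ell^{-2}$. With $B=\ell^{-2}\sup|\tilde u|$, this implies
\begin{equation}\label{trans}
\|\tilde u*\tilde u\|_{L^2(\Omega)}\le C\ell^{-1}\|u\|_2^2,\qquad |[\sigma_1^3]|\le CBZ^2 .
\end{equation}
The first bound is the Cauchy-Schwarz inequality in the convolution. For the second, write $\int u^3$ as an integral of $\tilde u(p)\tilde u(p')\tilde u(-p-p')$ over $p,p',p+p'\in\Sigma'$. Bound the last factor by $\ell^2B$ and the product of the other two by $|\tilde u(p)|^2+|\tilde u(p')|^2$.

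Let $v$ be $\sigma_1$ truncated to the interval from $-|s|$ to $\pi|s|/b$. Both functions in (\ref{dec}) are nonnegative, so $\|v-\sigma_1\|_*\le Cd$. Let $v'$ be obtained from $v$ by a fixed smooth, real, radial Fourier multiplier, equal to $1$ near $\Sigma$ and supported in the interior of $\Omega$. This multiplier leaves $\sigma_1$ unchanged. Its kernel is a Schwartz function, so $|v'|\le C|s|$ and $\|v'-\sigma_1\|_*\le Cd$. Write
\[
[v^3]=[(v-v')v^2]+[v'(v-\sigma_1)(v+\sigma_1)]+[(v'-\sigma_1)\sigma_1^2]+[\sigma_1^3].
\]
The first two terms are at most $CZ^2d$. So is the third, by (\ref{trans}), because $\varpi(v'-\sigma_1)$ has its spectrum in $\Omega$. Thus $[v^3]\le CZ^2(d+B)$.

Since $(|s|+v)(v-|s|)^2\ge0$ and $|[v]|\le Cd$,
\[
|s|\,([v^2]-s^2)\le[v^3]-s^2[v]\le CZ^2(d+B).
\]
Because $[v^2]\le Cs^2$, this gives $([v^2]-s^2)_+^{3/2}\le CZ^2(d+B)$. Also $[\sigma_1^2]\le[v^2]+CZd$. Insert (\ref{dec}) in $e$ and minimize $-s+(\pi-b)s^2/2$ over $s$. The result is
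\begin{equation}\label{local}
[e]\ge-\frac1{2(\pi-b)}-CZ^{4/3}(d+B)^{2/3}-Cd\,(1+Z+d).
\end{equation}
For $0<B_0<1$, use (\ref{local}) when $B\le B_0$, and $[e]\ge-C$ otherwise. Stationarity gives $\E[e]=\E e$. If $\E d^2\le B_0^2$, then (\ref{gap}), (\ref{Zd}), and H\"older's inequality yield
\[
c\le C\,\mathrm{Prob}(B>B_0)+CB_0^{2/3}.
\]
Fixing a small $B_0$, we obtain $\E B\ge c$ for all sufficiently small $\eta$ and large $\ell$.

On $\Sigma'$ the transforms of $\varpi\sigma$ and $u$ differ by at most $C\ell^2d$. We fix $\eta$ so small that $\E\sup_{\Sigma'}|\widetilde{\varpi\sigma}|\ge c\ell^2$. For $p\in\Sigma'$, let $q$ be the nearest point of $\Sigma$, and set $\varpi'(r)=\varpi(r)e^{-i(p-q)\cdot r}$. Its gradient is at most $C\ell^{-1}(1+|r|/\ell)^{-5}$. Hence, for $1\le a\le\ell$,
\[
\widetilde{\varpi\sigma}(p)=\frac{\tilde\kappa(q)}{\rho\mu a^2}\int dr\,\varpi'(r)\sum_{r_i\in r+[0,a]^2}e^{-iq\cdot r_i},
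\]
up to an error whose supremum over $p$ has mean at most $Ca\ell$. Taking $\ell/a$ large proves
\begin{equation}\label{beta}
\beta_a\ge c\rho\mu
\end{equation}
for every $a\geq1$, once $j$ and then $L$ are large.

\emph{Coexistence.} Insert (\ref{beta}) and (\ref{off}) in (\ref{paste}), and let $a\to\infty$ and $\tau\to0$. For each $\lambda$, one of the two values of $|q|$ satisfies
\begin{equation}\label{kink}
f_{\lambda,q}\le\rho\mu^2f(\varepsilon)-c\lambda\rho\mu .
\end{equation}
One value works along a sequence $\lambda\to0$, and hence for all $0<\lambda\le1$ by concavity.

Let $F_\lambda(h)$ be the free energy with both fields present. The variational principle and (\ref{apriori}) give, in the corresponding Gibbs state,
\[
\lambda\int\cos(q\cdot r)\langle\hat n\rangle\,dr\ge F_0(h)-F_\lambda(h)\ge F_0(0)-F_\lambda(0)-O(h)|\Lambda| .
\]
With (\ref{kink}), this proves the second bound in (\ref{SS}). The first is Result B, which applies uniformly in $\lambda$ for large $\rho$, because $M$ is independent of $\lambda$ and $\rho$.

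\section{Summary and discussion}

We have found the exact range at which a Galilean-invariant nonlocal potential can sustain a condensate at finite temperature in one and two dimensions. Infinite range, the condition of Ref.~\cite{AM}, is not sufficient by itself. For $\alpha\ge3D$ there is no BEC in any single-particle state, of Bloch form or otherwise, in any bounded external potential. For $2D<\alpha<3D$ an attractive kernel produces a BEC at weak fixed coupling. In two dimensions, every exponent $4<\alpha<6$ also admits a self-organized supersolid with an isotropic interaction, while no exponent $\alpha\ge6$ does.

The threshold refers to the nonlocal part of the interaction. Result B applies to explicit potentials, such as a soft repulsive core together with $W=-gw_\alpha$. The local tail in Result C is obtained nonconstructively, depends on $T$ and $\rho$, and need not be absolutely integrable. The proof gives one nonzero Bragg vector and does not identify the Bravais lattice.

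\end{document}
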